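\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\renewcommand{\thether}{\Alph{ther}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cp}{\mathbf{CP}^2}
\newcommand{\cpbar}{\overline{\mathbf{CP}}{}^2}
\newcommand{\diffh}{\mathit{Diff}_H}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Commutators of diffeomorphisms of 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruberman's theorem that, for certain connected sums
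of projective planes, the homologically trivial mapping classes map onto an
infinitely generated group of power series. The diffeomorphisms we use are
commutators with a single reflection. One Seiberg--Witten invariant of that
reflection is computed, directly from the Weitzenb\"ock formula. No exotic
smooth structures and no gluing theorem are needed.
\end{abstract}
\maketitle

\section{Introduction}

Ruberman showed in~\cite{R1} that a diffeomorphism of a simply-connected
$4$--manifold can act trivially on homology without being smoothly isotopic
to the identity, and in~\cite{R2} that the isotopy classes of such
diffeomorphisms can form an infinitely generated group. The purpose of this
paper is to give a simpler proof of the second result.

To state it, write $\diffh(Z)$ for the group of orientation-preserving
diffeomorphisms of $Z$ which induce the identity on homology.

\begin{ther}[Ruberman~\cite{R2}]\label{main}
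For $n\ge2$, let $Z_n=\#_{2n}\cp\,\#_{10n+1}\cpbar$. There exists a
homomorphism
\[
\D\colon\pi_0(\diffh(Z_n))\to\R[[H_2(Z_n)^*]]
\]
whose image is not finitely generated.
\end{ther}

The homomorphism in~\cite{R2} is a Donaldson series. Ours is the analogous
Seiberg--Witten series, and we make no claim about the relation between the
two. Seiberg--Witten versions and extensions of Ruberman's argument have been
given by Konno--Lin~\cite{KL}, Baraglia~\cite{B}, Konno~\cite{K},
Konno--Mallick~\cite{KM} and Auckly--Ruberman~\cite{AR}. These are the
closest predecessors of our proof. Like the original, they have two main
inputs. One is an infinite sequence of homeomorphic manifolds, such as
logarithmic transforms of an elliptic surface, whose invariants are known and
which become diffeomorphic after stabilization. The other is a gluing theorem
for parameterized moduli spaces, such as that of Baraglia--Konno~\cite{BK1}.
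We dispense with both.

The first is replaced by a symmetry argument. We have
$Z_n=X\#(S^2\times S^2)$ for a K\"ahler surface $X$. Reflecting both
$2$--spheres gives a diffeomorphism $\rho$ whose invariant is odd at the
class $c_1(X)$. The invariant of any diffeomorphism is supported on finitely
many classes, whereas $c_1(X)$ has an infinite orbit under the
diffeomorphisms $h$ which commute with $\rho$ on homology. It follows in a
few lines that the commutators of $\rho$ with these $h$ generate an
infinitely generated group (Section~\ref{applications}).

Thus only one invariant has to be computed. Its value is a special case of
the formula in~\cite{BK1}, but we obtain it directly in Section~\ref{basic},
by showing that the integration by parts of Witten~\cite{Wi} and
Taubes~\cite{T} on $X$ survives the addition of a very small
$S^2\times S^2$. A single inequality then gives existence, uniqueness and
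regularity of the solution. No limits of solutions, cylindrical ends or
obstruction bundles are involved.

Beyond standard elliptic theory and the foundations of Seiberg--Witten theory
(compactness, transversality and orientations), we quote two classical
theorems of topology, due to Wall and to Mandelbaum and Moishezon. They are
stated in Section~\ref{applications}. The second serves only to recognize
$Z_n$.

\section{Seiberg--Witten invariants of diffeomorphisms}\label{invariants}

We first recall the invariant of~\cite{R1,R3}, following the presentation
in~\cite[Section~2]{B}; nothing in this section is new. Let $Z$ be a closed,
oriented, simply-connected $4$--manifold with $b^+\ge3$, and orient $H^2_+(Z)$.
Identify spin$^c$ structures with their Chern classes $c$, and let $\cC$ be
the set of those whose moduli space has formal dimension
\[
\tfrac14(c^2-\sigma(Z))-b^+(Z)-1=-1.
\]

For a spin$^c$ connection $A$, write $2iK_A$ for the curvature of the
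determinant line, so that $K_{A+ia}=K_A+da$ for a real $1$--form $a$. For a
positive spinor $\phi$, let $q(\phi)$ be the real self-dual form with
$2\langle q(\phi),\omega\rangle=\langle i\omega\cdot\phi,\phi\rangle$ for all
real $2$--forms $\omega$. Then
\begin{equation}\label{q}
\langle q(\phi),q(\psi)\rangle
=|\langle\phi,\psi\rangle|^2-\tfrac12|\phi|^2|\psi|^2 .
\end{equation}
With $\|\cdot\|$ denoting the $L^2$ norm, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\|D_A\phi\|^2=\|\nabla_A\phi\|^2+\int\langle R_A\phi,\phi\rangle,\qquad
\langle R_A\phi,\phi\rangle=\tfrac14\scal\,|\phi|^2+2\langle K_A,q(\phi)\rangle .
\end{equation}
A \emph{parameter} is a pair $p=(g,\mu)$ consisting of a metric and a real
$2$--form. It determines the Seiberg--Witten equations
\begin{equation}\label{sw}
D_A\phi=0,\qquad (K_A+\mu)^+=q(\phi).
\end{equation}

Fix $c\in\cC$, and call $p$ \emph{empty} if~\eqref{sw} has no solutions; a
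generic $p$ is empty. A generic path between empty parameters $p,p'$ is
\emph{regular}: all solutions along it are irreducible, and at each of them
the linearized equations, with the path variable included, are surjective. A
regular path carries finitely many solutions up to gauge, and we let
$I_c(p,p')$ be their signed count. This depends only on the endpoints,
because the space of parameters is convex and, as $b^+\ge3$, a generic
homotopy of paths meets no reducibles and so gives a compact oriented
cobordism. (See~\cite{Mor} for the analytic foundations.) Concatenating
paths, and pulling them back by an orientation-preserving diffeomorphism $f$,
we get
\begin{equation}\label{rules}
I_c(p,p'')=I_c(p,p')+I_c(p',p''),\qquad
I_{f^*c}(f^*p,f^*p')=\pm I_c(p,p').
\end{equation}
The sign is $+$ if $f\in\diffh(Z)$.

\begin{defn}
If $f$ preserves orientation and $f^*c=c$, set $\SW_c(f)=I_c(p,f^*p)$ for an
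empty parameter $p$. We regard this as an integer if $f\in\diffh(Z)$, and as
an integer modulo $2$ in general.
\end{defn}

\begin{lemma}\label{properties}
The invariant $\SW_c(f)$ is independent of $p$, and depends only on the
isotopy class of $f$. Moreover:
\begin{enumerate}
\item $\SW_c$ is a homomorphism from $\diffh(Z)$ to $\Z$, and from the
stabilizer of $c$ to $\Z/2$.
\item $\SW_{h^*c}(h^{-1}fh)\equiv\SW_c(f)\pmod 2$ for every
orientation-preserving $h$.
\item For a given $f$, only finitely many of the $\SW_c(f)$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
In $I_c(p',f^*p')=I_c(p',p)+I_c(p,f^*p)+I_c(f^*p,f^*p')$ the outer terms on
the right cancel, which gives independence of $p$. An isotopy $f_t$ gives a
path $f_t^*p$ of empty parameters, and so does not change the count. Items
(1) and (2) are immediate from~\eqref{rules}.

For (3), fix any parameter $p$ and any path from $p$ to $f^*p$.
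By~\eqref{q} and~\eqref{weitz}, a solution on this path satisfies
$\int|\phi|^4\le C\int|\phi|^2$, with $C$ independent of $c$. This bounds
$\|q(\phi)\|$, and hence $\|K_A^+\|$. Since
$\|K_A^+\|^2-\|K_A^-\|^2=\pi^2c^2$ is the same for all $c\in\cC$, it bounds
$\|K_A\|$ as well. So for all but finitely many $c\in\cC$, the whole path is
empty.
\end{proof}

The path components of $\diffh(Z)$ are its isotopy classes, so we may define
a homomorphism
\begin{equation}\label{series}
\D\colon\pi_0(\diffh(Z))\to\R[[H_2(Z)^*]],\qquad
\D(f)=\sum_{c\in\cC}\SW_c(f)\,e^c .
\end{equation}
Each sum is finite, and the exponentials $e^c$ are linearly independent.
Hence \emph{if the image of $\D$ is finitely generated, then all but finitely
many of the $\SW_c$ vanish identically on $\diffh(Z)$.}

\section{A basic calculation in $1$--parameter gauge theory}\label{basic}

Let $X$ be a compact simply-connected K\"ahler surface with $b^+\ge3$. Put
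$N=S^2\times S^2$ and $Z=X\#N$, and let
$c_0=(c_1(X),0)\in H^2(X)\oplus H^2(N)$. The class $c_1(X)$ has formal
dimension $0$ on $X$, so $c_0\in\cC$.

\begin{theorem}\label{reflection}
There is an orientation-preserving diffeomorphism $\rho$ of $Z$, acting as
$1\oplus(-1)$ on $H^2(X)\oplus H^2(N)$, for which $\SW_{c_0}(\rho)$ is odd.
\end{theorem}

We will write down a path from a parameter $p$ to $\rho^*p$ which carries
exactly one solution. The construction involves a small number $\delta>0$ and
a number $s\in[0,1]$. We put $\eps=\delta^2$, and $C$ denotes positive
constants independent of $\delta$ and $s$. The use of a Green's function to
produce a scalar-flat metric is familiar from~\cite{S}, and the use of
scale-invariant norms on a connected sum from~\cite[Section~7.2]{DK}.

\subsection{The path of parameters}\label{path}

We may assume that $X$ is flat near a point: take a local potential
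$|z|^2+O(|z|^3)$ and cut off the error term in a small ball. The canonical
spin$^c$ structure has a connection $A_0$ with a parallel unit spinor $u$. The
form $q(u)$ is parallel, hence closed, and $R_{A_0}u=0$ by the Weitzenb\"ock
formula. Scale up the metric so that $|R_{A_0}|\le1$ and the flat region
contains a Euclidean ball $\{|x|\le1\}$. Let $W=X\setminus\{|x|<1\}$. If
$\phi=\alpha u+\beta$ with $\beta\perp u$, then~\eqref{q} gives
$|q(\phi)-q(u)|^2=\frac12(|\phi|^2-1)^2+2|\beta|^2$. Therefore
\begin{equation}\label{kahler}
\langle R_{A_0}\phi,\phi\rangle+|q(\phi)-q(u)|^2
\ \ge\ \tfrac12(|\phi|^2-1)^2+|\beta|^2\quad\text{on }X.
\end{equation}

Realize $S^2$ as a smooth convex surface of revolution whose top is a flat
disk of radius $2$. Give $N$ the product metric $g_N$, and let $y$ be
Euclidean coordinates centered in the product of the flat disks. Reflecting
both factors gives an isometry $J$ of $N$ with
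$J(y)=(y_1,-y_2,y_3,-y_4)$, which acts by $-1$ on $H^2(N)$. The scalar
curvature of $g_N$ is nonnegative and not identically zero, so the conformal
Laplacian has a positive Green's function $G$ with pole at $y=0$. Normalize
it so that $G=|y|^{-2}+H(y)$, with $H$ smooth, on $\{|y|\le1\}$. The metric
$G^2g_N$ is scalar-flat and $J$--invariant.

Form $Z$ from $X\setminus\{|x|<\eps\}$ and $N_0=N\setminus\{|y|<1\}$ by the
identification $x=\eps y/|y|^2$, with the coordinates $x$ chosen so that the
orientations match. Write $U_r=N_0\cup\{\eps\le|x|\le r\}$. Fix a smooth
$\chi\colon\R\to[0,1]$ which is $0$ near $(-\infty,0]$ and $1$ near
$[1,\infty)$, and define cutoff functions on $Z$, equal to $0$ on $N_0$ and
$1$ on $W$, by
\[
\chi_0=\chi(|x|/\eps-1),\qquad \chi_k=\chi(|x|/\delta-k)\quad(k=1,2,3).
\]
We use three consecutive shells to join the metrics, to untwist $J$, and to
cut off $u$.

\smallskip
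\emph{The shell $\delta\le|x|\le2\delta$.}
For $|x|\ge\eps$ we have $\eps^2G^2g_N=(1+w)^2|dx|^2$, where $w=|y|^2H(y)$.
The function $1+w$ lies between positive constants, and on this shell
$\partial_x^kw=O(\delta^{2-k})$. Let $g_0$ be $\eps^2G^2g_N$ on $U_\delta$,
$(1+(1-\chi_1)w)^2|dx|^2$ on the shell, and the K\"ahler metric elsewhere.
Its scalar curvature is bounded independently of $\delta$.

\smallskip
\emph{The shell $2\delta\le|x|\le3\delta$.}
Let $\rho_s$ be the diffeomorphism of this shell which rotates the
$(x_2,x_4)$--plane through the angle $s\pi(1-\chi_2)$. Define $\rho$ to be
$J$ on $U_{2\delta}$, $\rho_1$ on the shell, and the identity elsewhere. It
acts on cohomology as required. Let $g_s$ be the flat metric
$\rho_s^*|dx|^2$ on the shell, and $g_0$ elsewhere. Then $g_1=\rho^*g_0$.
Outside $N_0$ the $g_s$ are uniformly equivalent to the metric of $X$, and
\[
|\scal(g_s)|\le C,\qquad \operatorname{vol}(N_0)\le C\eps^4,\qquad
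\operatorname{vol}(U_{4\delta})\le C\delta^4 .
\]

\smallskip
\emph{The shell $3\delta\le|x|\le4\delta$.}
On the flat ball in $X$, the connection $A_0$ is the Levi-Civita connection
of the spin structure. Since $N$ is spin, we can continue it over
$U_{3\delta}$ as the spin connection of $g_s$. The result is a spin$^c$
connection on $Z$ in the class $c_0$, still called $A_0$, and we write
$\nabla,R,K$ for $\nabla_{A_0},R_{A_0},K_{A_0}$. The form $K$ is supported in
$W$ and independent of $s$, and $|R|\le C$. Put $\phi_0=\chi_3u$, so that
$\|\nabla\phi_0\|\le C\delta$. On the flat ball $q(u)=d\lambda$, where
$\lambda$ has linear coefficients. Let $\Omega$ be $d(\chi_3\lambda)$ on
$U_{4\delta}$ and $q(u)$ elsewhere. This form is closed, vanishes on
$U_{3\delta}$, and satisfies $|\Omega|\le C$.

\smallskip
Finally, take a rotationally symmetric $2$--form on $S^2$ of integral $1$
which vanishes on the flat disk, and let $\theta$ be the sum of its two
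pull-backs to $N$. It is a closed form supported in $N_0$, with
$\int\theta\wedge\theta=2$ and $\rho^*\theta=-\theta$. By conformal
invariance, $\|\theta\|$ is independent of $\delta$ and $s$. Our parameters
are
\begin{equation}\label{parameters}
p(s,t)=(g_s,\ \Omega-K+t\theta),\qquad\text{and they satisfy}\quad
\rho^*p(0,-t)=p(1,t).
\end{equation}

\subsection{An estimate}

Norms are taken with respect to $g_s$. We write $\|\cdot\|_4$ for the $L^4$
norm and $\|\cdot\|_W$ for the $L^2$ norm over $W$. The first point is that
two standard inequalities hold uniformly in $\delta$.

\begin{lemma}\label{sobolev}
\textup{(1)} Every $L^2_1$ function $f$ on $Z$ satisfies
$\|f\|_4\le C(\|df\|+\|f\|_W)$.

\textup{(2)} In the space of $L^2_1$ one-forms on $Z$, the exact forms have a
closed complement $\cA$ on which $\|a\|_4\le C\|da\|$.
\end{lemma}

\begin{proof}
Up to scale, $U_{2\eps}$ is a fixed simply-connected Riemannian manifold with
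boundary. On it we have the scale-invariant inequalities
\[
\|f-\bar f\|_{L^4(U_{2\eps})}\le C\|df\|,\qquad
\|a-d\xi\|_{L^4(U_{2\eps})}\le C\|da\|,
\]
where $\bar f$ is the mean of $f$ over $U_{2\eps}$, and $\xi\in L^2_2$ is the
mean-zero solution of the Neumann problem which puts $a$ in Coulomb gauge
there. Note also that $|d\chi_0|\le C/\eps$ and $\|d\chi_0\|_4\le C$.

(1) The function $f'=\bar f+\chi_0(f-\bar f)$ equals $f$ outside $U_{2\eps}$,
and $\|f-f'\|_4+\|df'\|\le C\|df\|$. It is constant on $N_0$, whose volume is
comparable to that of $\{|x|\le\eps\}$. So we may regard it as a function on
$X$, and apply the corresponding inequality on $X$.

(2) Extend $\xi$ to $Z$ by a bounded linear operator, and put $b=a-d\xi$. Then
$\chi_0b$ may be regarded as a form on $X$, with $\|d(\chi_0b)\|\le C\|da\|$.
Hodge theory on $X$ gives a function $\zeta$ with
$\|\chi_0b-d\zeta\|_{L^4(X)}\le C\|da\|$. Normalize $\zeta$ to have mean zero
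on $B=\{|x|\le2\eps\}$. We have $\|d\zeta\|_{L^4(B)}\le C\|da\|$, and so
$\|\zeta\|_{L^4(B)}\le C\eps\|da\|$ by the Poincar\'e inequality. Estimating
separately inside and outside $U_{2\eps}$, we see that
$\Pi a=b-d(\chi_0\zeta)$ satisfies $\|\Pi a\|_4\le C\|da\|$. In particular,
the bounded linear map $\Pi$ kills exact forms. Since $a-\Pi a$ is exact,
$\Pi$ is a projection, and we take $\cA$ to be its image.
\end{proof}

For a triple $v=(a,\psi,t)$, write $A=A_0+ia$ and $\phi=\phi_0+\psi$. On $W$
decompose $\phi=\alpha u+\beta$ as before, and let $m$ be the mean of $\alpha$
over $W$. Let $\cV$ be the vector space of triples with $a\in\cA$,
$\psi\in L^2_1$, $t\in\R$ and $m$ real, with the norm
\[
\|v\|_*=\|da\|+\|\nabla\psi\|+\|\psi\|_W+|t| .
\]
For each $\delta$ this is equivalent to the $L^2_1$ norm, since $d$ is
injective with closed range on $\cA$. Lemma~\ref{sobolev} and Kato's
inequality give
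\begin{equation}\label{L4}
\|a\|_4+\|\psi\|_4\le C\|v\|_* .
\end{equation}
A gauge transformation $e^{i\xi}$, with $\xi\in L^2_2$, takes any
configuration to one with $a\in\cA$, and a constant gauge transformation then
makes $m\ge0$. The equations~\eqref{sw} for $p(s,t)$ become $F(v)=0$, where
\[
F\colon\cV\to L^2,\qquad
F(v)=\bigl(D_A\phi,\ (da+t\theta+\Omega)^+-q(\phi)\bigr).
\]

\begin{lemma}\label{estimate}
There is a $\tau>0$, independent of $\delta$ and $s$, such that
\[
\|v\|_*\le C(\|F(v)\|+\delta)
\]
for all $v\in\cV$ with $|t|\le\tau$, $m\ge0$ and $\|F(v)\|\le1$.
\end{lemma}

\begin{proof}
Put $\kappa=da+t\theta$, and define $\cE\ge0$ by
\[
\cE^2=\|\nabla_A\phi\|^2+\|\kappa\|^2+t^2
+\bigl\||\phi|^2-1\bigr\|^2+\|\beta\|_W^2 .
\]
Applying Lemma~\ref{sobolev}(1) and Kato's inequality to $|\phi|-1$ gives
\begin{equation}\label{modulus}
\bigl\||\phi|-1\bigr\|_4\le C\cE .
\end{equation}
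When we expand $\|F(v)\|^2$ using~\eqref{weitz}, the terms
$\pm2\langle da,q(\phi)\rangle$ cancel, leaving
\[
\begin{split}
\|F(v)\|^2={}&\|\nabla_A\phi\|^2+\|\kappa^+\|^2
+\int\bigl(\langle R\phi,\phi\rangle+|q(\phi)-\Omega^+|^2\bigr)\\
&+2\int\langle\kappa^+,\Omega^+\rangle-2t\int\langle\theta,q(\phi)\rangle .
\end{split}
\]
We take the last four terms in order.
\begin{itemize}
\item By Stokes' theorem $\int\kappa\wedge\kappa=2t^2$, so
$\|\kappa^+\|^2=\frac12\|\kappa\|^2+t^2$.
\item Outside $U_{4\delta}$, the next integrand is bounded below
by~\eqref{kahler}. On $U_{4\delta}$, which has volume $O(\delta^4)$, it is at
least $\frac18(|\phi|^2-1)^2-C$, because $R$ and $\Omega$ are bounded.
\item Since $\Omega$ is closed and $\theta\wedge\Omega=0$, we have
$\int\kappa\wedge\Omega=0$. Thus
$\int\langle\kappa^+,\Omega^+\rangle=\int\langle\kappa^-,\Omega^-\rangle$.
This is at most $C\delta^2\cE$ in absolute value, as $\Omega^-$ is bounded and
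supported in $U_{4\delta}$.
\item By~\eqref{modulus},
$|\int\langle\theta,q(\phi)\rangle|\le C\|\phi\|_{L^4(N_0)}^2
\le C(\cE^2+\delta^4)$.
\end{itemize}
For $|t|\le1$ these combine to give
$\cE^2\le C(\|F(v)\|^2+\delta^4+\delta^2\cE+|t|\cE^2)$. Choose $\tau\le1$ so
that $C\tau\le\frac12$. Then for $|t|\le\tau$,
\[
\cE\le C(\|F(v)\|+\delta^2).
\]

It remains to show that $\|v\|_*\le C(\cE+\delta)$. Clearly
$|t|+\|da\|\le C\cE$, and so $\|a\|_4\le C\cE$. Since $\|F(v)\|\le1$, we have
$\cE\le C$, and hence $\|\phi\|_4\le C$ by~\eqref{modulus}. It follows that
\[
\|\nabla\phi\|\le\|\nabla_A\phi\|+\|a\|_4\|\phi\|_4\le C\cE,
\qquad\text{and so}\qquad \|\nabla\psi\|\le C(\cE+\delta).
\]
On $W$ we have $|d\alpha|\le|\nabla\phi|$, so the Poincar\'e inequality on
this fixed domain gives $\|\phi-mu\|_W\le C\cE$. Because $m\ge0$, comparison
with~\eqref{modulus} shows that $|m-1|\le C\cE$. Hence
$\|\psi\|_W=\|\phi-u\|_W\le C\cE$.
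\end{proof}

\subsection{Counting the solutions}

Lemma~\ref{estimate} confines the solutions to a small ball. Applied to
configurations which are not solutions, it also inverts the linearized
equations.

\begin{proof}[Proof of Theorem~\ref{reflection}]
Write $F(v)=F(0)+Lv+Q(v,v)$, where $L$ is linear and $Q$ is the symmetric
bilinear map with $Q(v,v)=(ia\cdot\psi,-q(\psi))$. By Section~\ref{path}
and~\eqref{L4},
\[
\|F(0)\|\le C\delta,\qquad \|Lv\|\le C\|v\|_*,\qquad
\|Q(v,v')\|\le C\|v\|_*\|v'\|_* .
\]
Up to compact terms, $L$ is the sum of the Dirac operator and $d^+|_{\cA}$,
with one extra variable $t$ and one constraint $\operatorname{Im}m=0$. So it
is Fredholm, of real index $\frac14(c_0^2-\sigma(Z))-b^+(Z)=0$.

If $r$ and $\delta$ are small, then every $v$ with $\|v\|_*\le r$ satisfies
the hypotheses of Lemma~\ref{estimate}. On the sphere $\|v\|_*=r$, the lemma
gives
\[
r\le C(\|Lv\|+r^2+\delta).
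\]
Fix such an $r$ with $Cr\le\frac14$, and take $\delta\le r/4C$. Then
$\|v\|_*\le2C\|Lv\|$ on this sphere, and hence for all $v$ by linearity. As
the index is zero, $L$ is invertible, with inverse bounded independently of
$\delta$.

Consequently there is a radius $r'\le r$, independent of $\delta$, such that
for small $\delta$ the map $v\mapsto-L^{-1}(F(0)+Q(v,v))$ sends the ball
$\|v\|_*\le r'$ to itself, with derivative of norm at most $\frac12$. So $F$
has exactly one zero in this ball, and the derivative of $F$ there is
invertible. By Lemma~\ref{estimate}, every solution with $|t|\le\tau$ is gauge
equivalent to a zero of $F$ with $\|v\|_*\le C\delta$, which for small
$\delta$ must be the one just found. In particular that zero has $|t|<\tau$
and $\phi\ne0$. It is smooth in Coulomb gauge, by elliptic regularity. (It
solves a first-order elliptic system with an $L^4$ potential. Splitting the
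potential into a smooth part and a small part shows that the solution is in
$L^3_1$, and the usual bootstrap follows.)

Fix a small $\delta$. We have shown that $p(s,\pm\tau)$ is empty for every
$s$, and that the path $p(0,t)$, $|t|\le\tau$, is regular and carries exactly
one solution up to gauge. By~\eqref{parameters},
\[
\SW_{c_0}(\rho)\equiv
I_{c_0}\bigl(p(0,-\tau),p(0,\tau)\bigr)+I_{c_0}\bigl(p(0,\tau),p(1,\tau)\bigr)
\equiv1+0\pmod2.\qedhere
\]
\end{proof}

\section{Application to the diffeomorphism group}\label{applications}

The two topological results we need are the following.
\begin{enumerate}
\item (Wall~\cite[Theorem~2]{Wa}) If $X$ is a closed simply-connected smooth
$4$--manifold with indefinite intersection form, then every automorphism of
the intersection form of $X\#(S^2\times S^2)$ is induced by a diffeomorphism.
\item (Mandelbaum, Moishezon~\cite{Ma,Moi}) Let $E(n)$ be a simply-connected,
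relatively minimal, projective elliptic surface with a section and with
$p_g=n-1$. Then $E(n)\#\cp\cong\#_{2n}\cp\,\#_{10n-1}\cpbar$.
\end{enumerate}
Commutators have been used before to produce exotic diffeomorphisms, for
instance in~\cite{BK2}. Here they give infinite generation.

\begin{theorem}\label{general}
Let $X$ be a compact simply-connected K\"ahler surface with $b^+\ge3$ whose
intersection form is odd and indefinite, and let $Z=X\#(S^2\times S^2)$. Then
the image of the homomorphism~\eqref{series} is not finitely generated.
\end{theorem}

\begin{proof}
We claim first that $c_1(X)$ has an infinite orbit under the automorphisms of
the intersection form of $X$. Being odd, indefinite and unimodular, the form
has a diagonal basis, which we may take to begin with classes $e_1,e_2,e_3$ of
squares $1,1,-1$. Any class $c$ in the orbit is characteristic, so its
coordinates are odd. After changes of sign, which are automorphisms, the first
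three are $(-k_1,-k_2,k_3)$ with all $k_i>0$. The class $e=e_1+e_2+e_3$ has
square $1$, and the reflection $c\mapsto c-2(c\cdot e)e$ increases $k_3$ by
$2(k_1+k_2+k_3)$. So the third coordinate is unbounded on the orbit, proving
the claim.

Now let $c=(Tc_1(X),0)\in\cC$, where $T$ is any such automorphism. By Wall's
theorem there is a diffeomorphism $h$ of $Z$ with $h^*=T\oplus1$, so that
$h^*c_0=c$. Let $\rho$ be as in Theorem~\ref{reflection}. Then
$\rho^*=1\oplus(-1)$ fixes $c$ and commutes with $h^*$. Therefore
\[
f=\rho^{-1}h^{-1}\rho h
\]
lies in $\diffh(Z)$, and Lemma~\ref{properties}(1) and (2) give
\[
\SW_c(f)\equiv\SW_c(h^{-1}\rho h)-\SW_c(\rho)
\equiv\SW_{c_0}(\rho)-\SW_c(\rho)\equiv1-\SW_c(\rho)\pmod2 .
\]
By Lemma~\ref{properties}(3), $\SW_c(\rho)$ vanishes for all but finitely many
$c$. Thus infinitely many of the homomorphisms $\SW_c$ are nonzero on
$\diffh(Z)$. By the last sentence of Section~\ref{invariants}, the image of
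$\D$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=E(n)\#\cpbar$ be the blow-up of $E(n)$ at a point. It is a
simply-connected K\"ahler surface with odd indefinite form, and
$b^+(X)=2n-1\ge3$. The standard diffeomorphism
$\cpbar\#(S^2\times S^2)\cong\cp\,\#_2\cpbar$, together with item (2) above,
gives
\[
X\#(S^2\times S^2)\cong E(n)\#\cp\,\#_2\cpbar\cong Z_n .
\]
So Theorem~\ref{general} applies to $Z_n$ for every $n\ge2$.
\end{proof}

\end{document}
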